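\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\Hess}{Hess}
\newcommand{\M}{\mathbb{M}}
\newcommand{\R}{\mathbb{R}}
\numberwithin{equation}{section}

\begin{document}

\title{Spheres with parallel mean curvature in symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Hopf type theorem in symmetric spaces of arbitrary dimension, rank and type. If the shape operator $A_H$ of a $2$-sphere with non-zero parallel mean curvature vector $H$ commutes with the other shape operators, then the sphere is pseudo-umbilical, or it is a rotational sphere in a totally geodesic product of a line and a space form of dimension at most $3$. The hypothesis is also necessary. It holds automatically in $\mathbb{S}^n(c)\times\mathbb{H}^m(-c)$, where we describe the spheres for all $n$ and $m$. Without this hypothesis, we show that in any symmetric space the spheres with large mean curvature and Gaussian curvature $K\geq(\frac13+\delta)|H|^2$ are the round spheres and the spheres of Hsiang and Pedrosa. The constant $\frac13$ is sharp.
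\end{abstract}

\maketitle

\section{Introduction}

By a theorem of H.~Hopf \cite{H}, extended to space forms by S.-S.~Chern \cite{C}, a $2$-sphere with constant mean curvature in a $3$-dimensional space form is round. In higher codimension one asks the same question for surfaces with parallel mean curvature vector $H$ (pmc surfaces). In a space form $\M^n(c)$ the answer follows from the work of D.~Ferus \cite{Fe} and S.-T.~Yau \cite{Y}. A non-minimal pmc sphere is pseudo-umbilical, that is, $A_H=|H|^2\mathrm{I}$, and therefore minimal in a geodesic sphere.

A second kind of sphere appears in rank two. U.~Abresch and H.~Rosenberg \cite{AR} proved that the non-minimal spheres with constant mean curvature in $\M^2(c)\times\R$ are the rotational spheres of Hsiang and Pedrosa. The problem has since been studied one ambient space at a time. J.~de~Lira and F.~Vit\'orio \cite{LV} considered $\M^3(c)\times\R$. H.~Alencar, M.~do~Carmo and R.~Tribuzy \cite{AdCT} showed that a non-pseudo-umbilical pmc sphere of $\M^n(c)\times\R$ is a rotational surface in $\M^4(c)\times\R$. D.~Fetcu \cite{F} studied complex space forms, and D.~Fetcu and H.~Rosenberg \cite{FR} treated the anti-invariant spheres of $\mathbb{C}P^n\times\R$ and $\mathbb{C}H^n\times\R$. F.~Torralbo and F.~Urbano \cite{TU} solved the problem in $\mathbb{S}^2\times\mathbb{S}^2$ and $\mathbb{H}^2\times\mathbb{H}^2$, and G.~Stas and J.~Van der Veken \cite{SV} in $\mathbb{S}^2(c)\times\mathbb{H}^2(-c)$. All these proofs use an explicit formula for the ambient curvature tensor. For a general symmetric space, M.~J.~Ferreira and R.~Tribuzy \cite{FT} obtained a reduction of codimension, in which the resulting dimension depends on that tensor.

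Here we work in an arbitrary symmetric space. The reduction theorems of \cite{Y,AdCT}, and the one for anti-invariant surfaces in \cite{FR}, start from the relation
\begin{equation}\label{eq:C}
[A_H,A_V]=0\quad\text{for all normal vectors }V,
\end{equation}
which in those cases follows from the Ricci equation. Our main result, Theorem \ref{th:main}, says that for spheres this relation alone is enough. \emph{A non-minimal pmc sphere in any symmetric space satisfies \eqref{eq:C} if and only if it is pseudo-umbilical, or is a rotational sphere in a totally geodesic $\M^2(c)\times\R$ or $\M^3(c)\times\R$.} The proof needs no formula for the curvature. An index argument singles out one point of the sphere. At that point, the fact that the curvature operators are derivations of the curvature tensor produces the totally geodesic product.

We also obtain two results in which \eqref{eq:C} is not assumed. Theorem \ref{th:SH} describes the pmc spheres of $\mathbb{S}^n(c)\times\mathbb{H}^m(-c)$, extending the classification of spheres in \cite{SV} to all dimensions. Theorem \ref{th:gap} is a sharp gap theorem valid in every symmetric space. We do not know whether \eqref{eq:C} holds on every pmc sphere. In particular, we do not settle the problem, raised in \cite{MTV,SV}, of the products $\M^2(c_1)\times\M^2(c_2)$ with arbitrary curvatures.

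Section \ref{sprel} contains the structure equations, and Section \ref{sqf} the holomorphic differential. In Section \ref{sumb} we determine the ambient curvature at a totally umbilical point. The main theorem is proved in Section \ref{sred} and applied in Section \ref{sapp}. The gap theorem occupies Section \ref{sgap}.

\section{Preliminaries}\label{sprel}

Let $N$ be a simply-connected Riemannian symmetric space. Since spheres lift to the universal cover, our results also hold in complete locally symmetric spaces. We write $R(U,V)=[\nabla_U,\nabla_V]-\nabla_{[U,V]}$ and $R(U,V,W,W')=\langle R(U,V)W,W'\rangle$. As $\nabla R=0$, every operator $a=R(U,V)$ satisfies
\begin{equation}\label{eq:der}
[a,R(W,W')]=R(aW,W')+R(W,aW').
\end{equation}
A subspace $\mathfrak m\subset T_xN$ is \emph{curvature invariant} if $R(\mathfrak m,\mathfrak m)\mathfrak m\subset\mathfrak m$. It is then tangent to a complete totally geodesic submanifold, whose universal cover is a symmetric space determined by $R|_{\mathfrak m}$. A surface \emph{lies in} a totally geodesic $N'$ if its immersion factors through a totally geodesic isometric immersion $N'\to N$.

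We shall use the following form of \cite[Theorem 2]{ET}. \emph{If the tangent bundle of a simply-connected immersed surface $f:\Sigma^2\to N$ is contained in a parallel subbundle of $f^*TN$ with curvature invariant fibers, then the surface lies in the totally geodesic submanifold tangent to this subbundle.}

Let $f:\Sigma^2\to N$ be an oriented non-minimal pmc surface, with second fundamental form $\sigma$ and Gaussian curvature $K$. Write $H=h\nu$, where $h>0$ is constant and $|\nu|=1$. We extend all tensors complex linearly and set $|\Psi|^2=\langle\Psi,\bar\Psi\rangle$. For a positive orthonormal frame $\{e_1,e_2\}$, define
$$
Z=\tfrac1{\sqrt2}(e_1-ie_2),\qquad S=\sigma(Z,Z),\qquad q=\langle S,\nu\rangle .
$$
The surface is pseudo-umbilical if and only if $q\equiv0$. A point is \emph{totally umbilical} if $S$ vanishes there.

A function or vector field $\Psi$ along $f$ has \emph{weight} $m$ if it is multiplied by $e^{im\theta}$ when $Z$ is multiplied by $e^{i\theta}$. Its covariant derivatives
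$$
D\Psi=\nabla_Z\Psi-m\langle\nabla_ZZ,\bar Z\rangle\Psi,\qquad
\bar D\Psi=\nabla_{\bar Z}\Psi-m\langle\nabla_{\bar Z}Z,\bar Z\rangle\Psi
$$
have weights $m+1$ and $m-1$. They obey the Leibniz rule, and
\begin{equation}\label{eq:comm}
(D\bar D-\bar DD)\Psi=R(Z,\bar Z)\Psi-mK\Psi,
\end{equation}
where the term with $R$ is absent for functions. A function of weight $m\geq1$ with $\bar D\Psi=0$ is the coefficient of a holomorphic $m$-differential. The equations of Gauss and Weingarten read
\begin{equation}\label{eq:GW}
DZ=S,\qquad \bar DZ=D\bar Z=h\nu,\qquad D\nu=-hZ-q\bar Z,
\end{equation}
together with their conjugates. Put
$$
B=(R(\bar Z,Z)Z)^\perp,\qquad \kappa=\langle B,\nu\rangle=R(Z,\bar Z,\nu,Z).
$$
Applying \eqref{eq:comm} to $Z$ gives the equations of Codazzi and Gauss,
\begin{equation}\label{eq:CG}
(\bar DS)^\perp=B,\qquad \bar Dq=\kappa,\qquad K=R(e_1,e_2,e_2,e_1)+h^2-|S|^2 .
\end{equation}
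Applying it to $\nu$ gives
\begin{equation}\label{eq:Ric}
R(Z,\bar Z)\nu=\kappa\bar Z-\bar\kappa Z+q\bar S-\bar qS .
\end{equation}
The operators $A_\nu$ and $A_V$ commute exactly when $\bar q\langle S,V\rangle$ is real. Hence \eqref{eq:Ric} yields

\begin{lemma}\label{l:C}
Relation \eqref{eq:C} is equivalent to $q\bar S=\bar qS$. It is also equivalent to $R(X,Y)H$ being tangent for all tangent vectors $X$ and $Y$.
\end{lemma}

\begin{remark}
The maps $f$ and $\nu$ are real analytic in a conformal coordinate. Indeed, $\bar DZ=h\nu$ expresses $\Delta f$ through $f$, $df$ and $\nu$. The identity $D\bar D\nu=-h^2\nu-\bar\kappa Z-\bar qS$ expresses $\Delta\nu$ through $f$, $df$, $d^2f$, $\nu$ and $d\nu$. Thus $u=(f,df,\nu)$ solves a system $\Delta u=\Phi(u,du)$ with $\Phi$ analytic, and such solutions are analytic \cite{M}.
\end{remark}

\section{A quadratic form with holomorphic $(2,0)$-part}\label{sqf}

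Consider on $\Sigma^2$ the quadratic form
$$
Q(X,Y)=2|H|^2\langle\sigma(X,Y),H\rangle+R(X,H,H,Y).
$$
In a cosymplectic space form its $(2,0)$-part is, up to a factor, that of the form introduced in \cite{FR}. It likewise specializes to the differentials of \cite{H,AR,AdCT,F,SV}. In dimension three, A.~Ramos and J.~Ripoll \cite{RR} obtained this differential from a Gauss map.

We have $Q(Z,Z)=h^2\big(2hq+R(Z,\nu,\nu,Z)\big)$. From $\nabla R=0$ and \eqref{eq:GW} we get
$$
\bar D\big(R(Z,\nu,\nu,Z)\big)=2R(h\nu,\nu,\nu,Z)-2R(Z,h\bar Z+\bar qZ,\nu,Z)=-2h\kappa .
$$
Since $\bar Dq=\kappa$, this proves

\begin{proposition}\label{p:Q}
On a pmc surface in a symmetric space, the $(2,0)$-part of $Q$ is holomorphic.
\end{proposition}

On a sphere this differential vanishes, so that
\begin{equation}\label{eq:Q0}
2hq=-R(Z,\nu,\nu,Z).
\end{equation}
Applying $D$ to this identity, we obtain
\begin{equation}\label{eq:Dq}
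hDq=-R(S,\nu,\nu,Z)+q\kappa .
\end{equation}

\section{Totally umbilical points}\label{sumb}

In this section $\Sigma^2$ is a non-minimal pmc surface on which \eqref{eq:Q0} holds. Relation \eqref{eq:C} is not assumed. We shall need the derivative of the left-hand side of \eqref{eq:Ric},
\begin{equation}\label{eq:DV}
D\big(R(Z,\bar Z)\nu\big)=hR(Z,\nu)\nu+hR(\bar Z,Z)Z+R(S,\bar Z)\nu-qR(Z,\bar Z)\bar Z .
\end{equation}

\begin{lemma}\label{l:iso}
At a totally umbilical point $p$ we have
$$
D\kappa=0,\qquad (R(Z,\nu)\nu)^\perp=\kappa\nu-B,\qquad \langle B,B\rangle=0 .
$$
\end{lemma}

\begin{proof}
All quantities below are evaluated at $p$, where $S=0$ and $q=0$. From $\kappa=R(\bar Z,Z,Z,\nu)$, \eqref{eq:GW} and \eqref{eq:Q0}, we get
$$
D\kappa=hR(\nu,Z,Z,\nu)=-2h^2q=0 .
$$
Next, apply $D$ to \eqref{eq:Ric}. The term $q\bar S-\bar qS$ vanishes to second order, so the normal part of the right-hand side is $h\kappa\nu$. Comparing with \eqref{eq:DV} gives the second identity.

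By \eqref{eq:comm}, $\bar DDq=D\kappa+2Kq=0$. The tangent part of $\bar DS$ vanishes at $p$, so $\bar DS=B$. Applying $\bar D$ to \eqref{eq:Dq} and using the second identity, we find
$$
0=-\langle R(Z,\nu)\nu,B\rangle+\kappa^2=-\langle\kappa\nu-B,B\rangle+\kappa^2=\langle B,B\rangle .
$$
\end{proof}

\begin{proposition}\label{p:triple}
Assume that $S$ and its first derivatives vanish at $p$. Then $T_p\Sigma^2$ and $\nu(p)$ are contained in a curvature invariant subspace $\mathfrak m$ whose curvature tensor is that of one of the following spaces:
\begin{enumerate}
\item a space form $\M^3(c)$;
\item a product $\M^k(c)\times\R$, with $c\neq0$ and $k\in\{2,3\}$. In this case $T_p\Sigma^2$ is tangent to the first factor and $\nu(p)$ is not.
\end{enumerate}
\end{proposition}

\begin{proof}
At $p$ we have $B=0$, hence $\kappa=0$, and $R(Z,\bar Z)\nu=0$ by \eqref{eq:Ric}. By Lemma \ref{l:iso}, the vector $R(Z,\nu)\nu$ is tangent, and by \eqref{eq:Q0} it is orthogonal to $Z$. So it is a real multiple of $Z$.

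Apply $D$ twice to \eqref{eq:Ric}. By \eqref{eq:DV} and \eqref{eq:GW}, the left-hand side becomes $2h^2R(\nu,Z)Z$ at $p$. The right-hand side becomes a tangent vector, because $\kappa$, $D\kappa$ and $S$ vanish at $p$ and $q\bar S-\bar qS$ vanishes to fourth order. But $R(\nu,Z)Z$ is orthogonal to $Z$, and its product with $\bar Z$ is $\kappa=0$. Therefore $R(\nu,Z)Z=0$, which means
$$
R(\nu,e_1)e_1=R(\nu,e_2)e_2=:U,\qquad R(\nu,e_1)e_2+R(\nu,e_2)e_1=0 .
$$
Since $R(e_1,e_2)\nu=0$, the Bianchi identity shows that the last two terms are equal, so both vanish.

Put $a_0=R(e_1,e_2)$, $a_1=R(\nu,e_1)$ and $a_2=R(\nu,e_2)$. We have found real numbers $c$ and $s$ such that
$$
\begin{array}{lll}
a_0e_1=-ce_2,\quad& a_0e_2=ce_1,\quad& a_0\nu=0,\\
a_1e_1=U,& a_1e_2=0,& a_1\nu=-se_1,\\
a_2e_1=0,& a_2e_2=U,& a_2\nu=-se_2 .
\end{array}
$$
These operators are skew-symmetric, so $U\perp e_1,e_2$ and $\langle U,\nu\rangle=s$. We now compute their brackets by \eqref{eq:der}:
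\begin{gather*}
[a_1,a_0]=R(U,e_2),\qquad [a_0,a_1]=-cR(\nu,e_2),\\
[a_2,a_0]=R(e_1,U),\qquad [a_0,a_2]=cR(\nu,e_1),\qquad 0=[a_1,a_1]=R(\nu,U).
\end{gather*}
Hence the vector $\xi=U-c\nu$ satisfies $R(\xi,W)=0$ for every $W$ in
$$
\mathfrak m=\Span\{e_1,e_2,\nu,U\}.
$$
By the Bianchi identity, also $R(\mathfrak m,\mathfrak m)\xi=0$. In particular,
$$
\langle U,\xi\rangle=\langle a_1e_1,\xi\rangle=-\langle e_1,a_1\xi\rangle=0 .
$$

If $c=0$, then $\xi=U$. So $U=0$ and $s=0$, and $\mathfrak m$ is flat and $3$-dimensional.

If $c\neq0$, then $\mathfrak m$ is the orthogonal sum of $\mathfrak m_0=\Span\{e_1,e_2,U\}$ and $\R\xi$. We have $|U|^2=cs$ and $R(U,e_i)=ca_i$, and also $a_0U=0$ and $a_iU=-cse_i$ for $i=1,2$. With the table above, this says that $\mathfrak m_0$ is curvature invariant and has constant curvature $c$. When $\xi=0$ we are in case (1). When $\xi\neq0$ we are in case (2), since $\langle\nu,\xi\rangle=-|\xi|^2/c\neq0$.
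\end{proof}

\section{A reduction theorem for spheres}\label{sred}

Let $\Sigma^2$ be a non-minimal pmc sphere that satisfies \eqref{eq:C} and is not pseudo-umbilical. By analyticity, $q\neq0$ on an open dense set. By Lemma \ref{l:C}, the normal vector $S/q$ is real on this set.

We first look for a point to which Proposition \ref{p:triple} applies. The idea is Hopf's index count, adapted to zeros of $S$ that need not be isolated. In a conformal coordinate $z$ we take $Z=\partial_z/\sqrt\mu$, where $\mu=|\partial_z|^2$. The \emph{leading term} of an analytic germ at $z=0$ is the lowest non-zero homogeneous part of its Taylor series in $z$ and $\bar z$.

\begin{lemma}\label{l:point}
There is a point $p$, with a conformal coordinate $z$ centered at $p$, such that:
\begin{enumerate}
\item no component of $S$, in any analytic frame of $f^*TN$, has a leading term of the form $az^k$;
\item $S$ and its first derivatives vanish at $p$.
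\end{enumerate}
\end{lemma}

\begin{proof}
Near an arbitrary point, let $u_j+iv_j$ be the components of $S$ in a real analytic normal frame, numbered so that $u_1+iv_1\not\equiv0$. As $S/q$ is real, $u_1v_j=v_1u_j$ for all $j$. The ring of real analytic germs is factorial, so we can write $u_1=du$ and $v_1=dv$, with $u$ and $v$ coprime. Then $u_j=u\zeta_j$ and $v_j=v\zeta_j$ for some real analytic germs $\zeta_j$. In other words,
$$
S=\omega\zeta,\qquad \omega=u+iv,
$$
where $\zeta$ is a real analytic normal field. Coprime germs in two variables have at most an isolated common zero, so $\omega$ has at most an isolated zero.

On the dense set where $S\neq0$, the quantity $\omega^2/|\omega|^2$ depends only on $S$, and it has weight $4$. It therefore defines a continuous unit quartic differential on the complement of a finite subset of $\Sigma^2$. The bundle of quartic differentials of the sphere has degree $-8$. Hence there is a point $p$ around which $\omega$ has negative winding number. In particular, $\omega(p)=0$.

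If the leading term of $\omega$ at $p$ were $az^k$, the winding number would be $k\geq0$. The leading term of a product is the product of the leading terms, and the divisors of $z^k$ in $\mathbb{C}[z,\bar z]$ are powers of $z$ up to constants. So no analytic multiple of $\omega$ has a leading term $az^k$. This proves (1).

At $p$ we have $S=0$ and $B=\bar DS=(\bar D\omega)\zeta$. Since $\zeta$ is real, Lemma \ref{l:iso} gives
$$
0=\langle B,B\rangle=(\bar D\omega)^2|\zeta|^2,
$$
and then $\bar DS=0$ at $p$. If $DS$ did not vanish at $p$, some component of $S$ would have leading term $az$, against (1).
\end{proof}

Let $\mathfrak m$ be the subspace given by Proposition \ref{p:triple} at this point $p$, and let $N'$ be the totally geodesic submanifold tangent to it.

\begin{lemma}\label{l:in}
The sphere lies in $N'$.
\end{lemma}

\begin{proof}
Take normal coordinates $(x',x'')$ at $f(p)$ in which $N'$ is locally given by $x''=0$. Split maps, vectors and Christoffel symbols accordingly. Since $N'$ is totally geodesic,
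\begin{equation}\label{eq:Gam}
|\Gamma''_x(V,W)|\leq C\big(|x''||V||W|+|V''||W|+|V||W''|\big).
\end{equation}
In these coordinates, \eqref{eq:GW} becomes
\begin{gather*}
d\nu+\Gamma(df,\nu)=-df\circ A_\nu,\qquad f_{z\bar z}+\Gamma(f_z,f_{\bar z})=\mu h\nu,\\
\mu S=f_{zz}+\Gamma(f_z,f_z)-(\mu_z/\mu)f_z .
\end{gather*}

Suppose that $f''\not\equiv0$, and let $j$ be its order at $p$. Since $\mathfrak m$ contains $T_p\Sigma^2$ and $\nu(p)$, we have $j\geq2$ and $\nu''(p)=0$. The first equation and \eqref{eq:Gam} give $|d\nu''|\leq C(|z|^{j-1}+|\nu''|)$, so $\nu''=O(|z|^j)$. The second equation then gives $f''_{z\bar z}=O(|z|^{j-1})$. Thus the leading term of $f''$ is harmonic, say $az^j+\bar a\bar z^j$ with $a\neq0$. By the third equation,
$$
\mu S''=j(j-1)az^{j-2}+O(|z|^{j-1}),
$$
which contradicts Lemma \ref{l:point}(1). Hence $f$ maps a neighborhood of $p$ into $N'$.

On this neighborhood, the orthogonal projection onto $f^*TN'$ is a parallel endomorphism of $f^*TN$. The connection is analytic and $\Sigma^2$ is simply-connected, so the projection extends to a parallel endomorphism over $\Sigma^2$. Its image is curvature invariant and, by analyticity, contains $T\Sigma^2$. We conclude by the theorem of \cite{ET} quoted in Section \ref{sprel}.
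\end{proof}

In a space form, \eqref{eq:Q0} gives $q\equiv0$. So $N'=\M^k(c)\times\R$, with $c\neq0$ and $k\in\{2,3\}$. The rotational symmetry of pmc spheres in such products is known \cite{AR,AdCT}. We include a short proof.

Regard $N'$ as a subspace of $\M^3(c)\times\R$, and complete $\nu$ to an orthonormal normal frame $\{\nu,\tilde\nu\}$, which is necessarily parallel. Let $t$ be the height function, and put $\vartheta=\langle\nu,\partial_t\rangle$ and $\tilde\vartheta=\langle\tilde\nu,\partial_t\rangle$. Then
$$
\Hess t=\vartheta A_\nu+\tilde\vartheta A_{\tilde\nu},\qquad \nabla\vartheta=-A_\nu\nabla t,\qquad\nabla\tilde\vartheta=-A_{\tilde\nu}\nabla t,
$$
and \eqref{eq:Q0} reads $2hq=c(Zt)^2$. By Proposition \ref{p:triple}, $p$ is a critical point of $t$ and $\Hess t=h\vartheta\,\mathrm{I}\neq0$ at $p$.

On a punctured neighborhood of $p$ take $e_2=\nabla t/|\nabla t|$. The formula for $q$ shows that $\{e_1,e_2\}$ diagonalizes $A_\nu$, with distinct eigenvalues. By \eqref{eq:C}, it also diagonalizes $A_{\tilde\nu}$ and $\Hess t$. Hence the integral curves of $e_2$ are geodesics, namely those issuing from $p$. As $e_1(t)=e_1(\vartheta)=e_1(\tilde\vartheta)=0$, the three functions depend only on the distance to $p$. The same is then true of the eigenvalues
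$$
\lambda=-e_2(\vartheta)/|\nabla t|,\qquad\tilde\lambda=-e_2(\tilde\vartheta)/|\nabla t|
$$
of $A_\nu$ and $A_{\tilde\nu}$ in the direction $e_2$. So all the geodesics issuing from $p$ satisfy, in the ambient space, the same system
$$
\nabla_{e_2}e_2=\lambda\nu+\tilde\lambda\tilde\nu,\qquad\nabla_{e_2}\nu=-\lambda e_2,\qquad\nabla_{e_2}\tilde\nu=-\tilde\lambda e_2 .
$$
Let $\rho_\theta$ be the rotation of the first factor that fixes $f(p)$, $\nu(p)$ and $\tilde\nu(p)$, and turns $T_p\Sigma^2$ through the angle $\theta$. Uniqueness for this system gives $\rho_\theta(f(\exp_pX))=f(\exp_p(e^{i\theta}X))$ for small $X\in T_p\Sigma^2$. By analyticity, this holds for all $X$. Thus the sphere is rotational.

Conversely, \eqref{eq:C} is trivial on a pseudo-umbilical surface. It also holds on any pmc surface of a totally geodesic $\M^k(c)\times\R$, because there $R(X,Y)H$ is tangent. Altogether, we have proved

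\begin{theorem}\label{th:main}
Let $\Sigma^2$ be an immersed non-minimal pmc sphere in a symmetric space $N$. Then $A_H$ commutes with all the shape operators of $\Sigma^2$ if and only if one of the following holds:
\begin{enumerate}
\item $\Sigma^2$ is pseudo-umbilical;
\item $\Sigma^2$ lies in a totally geodesic $\M^k(c)\times\R$, with $c\neq0$ and $k\in\{2,3\}$, and is invariant under a circle of rotations of the first factor.
\end{enumerate}
For $k=2$, the spheres in {\rm(2)} are those of Hsiang and Pedrosa \cite{AR}.
\end{theorem}

\begin{remark}
By analyticity, it is enough that $R(X,Y)H$ be tangent on some non-empty open subset of $\Sigma^2$.
\end{remark}

\section{Conformally flat spaces and anti-invariant spheres}\label{sapp}

If the Weyl tensor of $N$ vanishes, there is a symmetric endomorphism $L$ such that
$$
R(X,Y)V=\langle Y,V\rangle LX-\langle X,V\rangle LY+\langle LY,V\rangle X-\langle LX,V\rangle Y .
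$$
Then $R(X,Y)H$ is tangent on every surface, and Theorem \ref{th:main} applies to all non-minimal pmc spheres. This covers $\M^n(c)\times\R$ and $\mathbb{S}^n(c)\times\mathbb{H}^m(-c)$. In the second space both alternatives can be made explicit.

\begin{theorem}\label{th:SH}
Let $f=(f_1,f_2):\Sigma^2\to\mathbb{S}^n(c)\times\mathbb{H}^m(-c)$, with $c>0$ and $n,m\geq2$, be a non-minimal pmc sphere with induced metric $g$. Then one of the following holds:
\begin{enumerate}
\item There are constants $\ell_1,\ell_2\geq0$, with $\ell_1+\ell_2=1$, such that $f_i$ induces the metric $\ell_ig$. If $\ell_i>0$, then $f_i$ is a minimal immersion into a geodesic sphere of mean curvature $|H|/\sqrt{\ell_i}$.
\item $\Sigma^2$ is a rotational sphere in $\mathbb{S}^k(c)\times\gamma$ or in $\gamma\times\mathbb{H}^k(-c)$, where $k\in\{2,3\}$ and $\gamma$ is a geodesic of the other factor.
\end{enumerate}
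Conversely, every immersion as in {\rm(1)} is pmc and pseudo-umbilical.
\end{theorem}

\begin{proof}
Indices denote components along the two factors. Suppose first that the sphere is not pseudo-umbilical, so that it lies in a totally geodesic $\M^k(c')\times\R$ with $c'\neq0$. Let $X,Y$ be orthonormal and tangent to $\M^k(c')$. Multiplying $R(X,Y)Y=c'X$ by $X_1$ and by $X_2$, we get
$$
c|X_1\wedge Y_1|^2=c'|X_1|^2,\qquad -c|X_2\wedge Y_2|^2=c'|X_2|^2 .
$$
Hence $\M^k(c')$ is tangent to the factor whose curvature has the sign of $c'$. The direction $\xi$ of $\R$ satisfies $R(\xi,X)=R(\xi,Y)=0$, so it is tangent to the other factor. This is (2).

Now suppose that $q\equiv0$, and put $\alpha=\langle Z_1,Z_1\rangle$ and $\beta=\langle Z_1,\nu_1\rangle$. We have $R(Z,\nu,\nu,Z)=c\alpha$, so $\alpha=0$ by \eqref{eq:Q0}. From \eqref{eq:GW},
$$
\bar D\alpha=2h\beta,\qquad\bar D\beta=h(|\nu_1|^2-|Z_1|^2),\qquad D|\nu_1|^2=-2h\beta .
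$$
Therefore $\beta=0$, and $\ell_i=|Z_i|^2=|\nu_i|^2$ is constant. If $\ell_i>0$, then $f_i$ is an immersion with mean curvature vector $H_i'=h\nu_i/\ell_i$, and $\nabla H_i'=-(h^2/\ell_i)\,df_i$. A pseudo-umbilical pmc surface of a space form is minimal in a totally umbilical hypersurface with the same mean curvature vector \cite{Y}. As $\Sigma^2$ is compact, this hypersurface is a geodesic sphere.

Conversely, in case (1) the mean curvature vector of $f$ is $(\ell_1H_1',\ell_2H_2')$, and its derivative is $-h^2df$.
\end{proof}

\begin{remark}
Both $\ell_i$ can be positive. Let $f_1$ be a Veronese surface in a geodesic sphere of $\mathbb{S}^5(c)$, and $f_2$ a geodesic sphere of $\mathbb{H}^3(-c)$. The two metrics match when $(h^2+c\ell_1)/3=h^2-c\ell_2$. This can be solved whenever $c<2h^2<3c$.
\end{remark}

\begin{remark}
Theorem \ref{th:main} also covers the anti-invariant spheres of \cite{FR}. Let $\varphi$ be the structure tensor of $\mathbb{C}P^n\times\R$ or $\mathbb{C}H^n\times\R$, and suppose that $\varphi(T\Sigma^2)$ is normal. Then
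$$
\bar D\langle\varphi Z,\nu\rangle=-h\langle\varphi Z,\bar Z\rangle=0 .
$$
A sphere has no non-zero holomorphic $1$-forms, so $\varphi H$ is normal too. The formula for the curvature tensor in \cite[Section 2]{FR} then shows that $R(X,Y)H$ is tangent. So a non-pseudo-umbilical sphere of this kind lies in a totally geodesic product of dimension at most $4$, where \cite{FR} gives $5$.
\end{remark}

\section{A gap theorem}\label{sgap}

In this section we do not assume \eqref{eq:C}. Let $\Lambda$ be a constant with $|R(U,V)W|\leq\Lambda|U||V||W|$ on $N$. We combine an integral formula of the type introduced by J.~Simons \cite{S} with the equations satisfied by the components of $R$ along the surface.

\begin{theorem}\label{th:gap}
For every $\delta>0$ there is $\varepsilon>0$, depending only on $\delta$, with the following property. Let $\Sigma^2$ be a non-minimal pmc sphere in a symmetric space $N$ such that
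$$
K\geq\Big(\frac13+\delta\Big)|H|^2\qquad\text{and}\qquad\Lambda\leq\varepsilon|H|^2 .
$$
Then $\Sigma^2$ is a round sphere in a totally geodesic $\M^3(c)$, or a sphere of Hsiang and Pedrosa in a totally geodesic $\M^2(c)\times\R$.
\end{theorem}

\begin{proof}
Rescale so that $h=1$. The constants $C$, and those implicit in $O(\cdot)$, depend only on $\delta$, and $\|\cdot\|$ is the $L^2$-norm. For small $\varepsilon$, equation \eqref{eq:CG} gives $|S|^2\leq1+\varepsilon-K\leq1$ and $K\leq2$. By \eqref{eq:CG}, \eqref{eq:Q0} and \eqref{eq:Dq},
\begin{equation}\label{eq:small}
|q|+|Dq|+|\bar Dq|\leq C\varepsilon .
\end{equation}

Let $W=T\Sigma^2\oplus\R\nu$, let $E=W^\perp$, and let $s=S-q\nu$ be the component of $S$ in $E$. On sections of $E$, the symbols $D$ and $\bar D$ will now refer to the normal connection. For such a section $\Psi$ of weight $m$, equation \eqref{eq:comm} gives
$$
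(D\bar D-\bar DD)\Psi=(R(Z,\bar Z)\Psi)^E+\langle\Psi,\bar s\rangle s-\langle\Psi,s\rangle\bar s-mK\Psi .
$$
Integrating by parts, we obtain
$$
\|\bar D\Psi\|^2-\|D\Psi\|^2=\int_{\Sigma^2}\Big(mK|\Psi|^2-|\langle\Psi,\bar s\rangle|^2+|\langle\Psi,s\rangle|^2+O(\varepsilon)|\Psi|^2\Big).
$$
Since $2K-|s|^2\geq3K-1-\varepsilon\geq3\delta-\varepsilon$, it follows, for small $\varepsilon$, that
\begin{align}
\|\Psi\|+\|D\Psi\|&\leq C\|\bar D\Psi\|&&\text{if }m=2,\label{eq:B2}\\
\|\bar D\Psi\|&\leq C(\|D\Psi\|+\|\Psi\|)&&\text{if }m=1.\label{eq:B1}
\end{align}

For $X,Y,V\in W$, let $T(X,Y,V)=(R(X,Y)V)^E$. Up to sign and conjugation, the components of $T$ are
\begin{gather*}
v=T(Z,\bar Z,\nu),\qquad b=T(\bar Z,Z,Z),\qquad y=T(Z,\nu,\nu),\\
x=T(\nu,Z,Z),\qquad u=T(\nu,\bar Z,Z).
\end{gather*}
Put $e=|s|+|v|+|b|+|y|+|x|+|u|$. We want to show that $e\equiv0$.

The equations of Codazzi and Ricci give
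\begin{equation}\label{eq:sv}
\bar Ds=b,\qquad v=q\bar s-\bar qs .
\end{equation}
We differentiate the components of $T$ by means of $\nabla R=0$ and \eqref{eq:GW}. The second fundamental form of the splitting $W\oplus E$ is given by $s$, and contributes terms $O(\varepsilon|s|)$. The terms containing $q$ are $O(\varepsilon e)$. Therefore
\begin{equation}\label{eq:T}
\begin{aligned}
Dv&=y+b+O(\varepsilon e),\qquad&\bar Dx&=-y-b+O(\varepsilon e),\\
Db&=x+O(\varepsilon e),&\bar Db&=-u-v+O(\varepsilon e).
\end{aligned}
\end{equation}

By \eqref{eq:B2} and \eqref{eq:sv}, we have $\|s\|+\|Ds\|\leq C\|b\|$. Then \eqref{eq:small} and \eqref{eq:sv} give $\|v\|+\|Dv\|\leq C\varepsilon\|e\|$. The first line of \eqref{eq:T} now shows that
$$
\|y+b\|+\|\bar Dx\|\leq C\varepsilon\|e\| .
$$
As $x$ has weight $2$, inequality \eqref{eq:B2} yields $\|x\|\leq C\varepsilon\|e\|$, and hence $\|Db\|\leq C\varepsilon\|e\|$. Integrating by parts once more,
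$$
\|b\|^2=\int_{\Sigma^2}\langle\bar Ds,\bar b\rangle=-\int_{\Sigma^2}\langle s,\overline{Db}\rangle\leq C\varepsilon\|b\|\,\|e\| .
$$
So $\|b\|\leq C\varepsilon\|e\|$, and the same bound follows for $\|s\|$ and $\|y\|$. Finally, \eqref{eq:B1} and the last equation of \eqref{eq:T} give it for $\|u\|$. Adding these estimates, we get $\|e\|\leq C\varepsilon\|e\|$. Thus $e\equiv0$ when $\varepsilon$ is small.

Since $s=0$, the bundle $W$ is parallel. Since $T=0$, it is curvature invariant. Hence $\Sigma^2$ has constant mean curvature in a $3$-dimensional totally geodesic submanifold. A simply-connected symmetric space of dimension $3$ is $\M^3(c)$ or $\M^2(c)\times\R$, and the conclusion follows from the theorems of \cite{H,C,AR} recalled in the Introduction.
\end{proof}

\begin{remark}
The constant $\frac13$ cannot be lowered. The Veronese surface in $\mathbb{S}^4\subset\R^5$, parametrized by the $2$-sphere, is pmc, has $K=\frac13|H|^2$, and lies in no hyperplane.
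\end{remark}

\end{document}
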